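\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage{geometry}
\usepackage{booktabs}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Computing the proportional veto core without flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The proportional veto core consists of the candidates that survive when every coalition may veto a share of the candidates proportional to its size. Although there are exponentially many coalitions, Ianovski and Kondratev proved that the core can be computed in polynomial time. Their proof, and the shorter ones that have appeared since, pass the problem on to a duality theorem and a maximum flow algorithm. In this paper we give a proof that needs neither. Voters walk up their ballots in laps, leaving tokens on the candidates they pass, and a candidate is blocked exactly when some voter completes as many laps as there are voters. The reason is one application of the pigeonhole principle. With $n$ voters and $m$ candidates the core is found in $O(n^2m^2)$ time, which is within the original bound for all $n$ and $m$.
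\end{abstract}

\section{Introduction}

Imagine a committee of twelve that must settle on one of four venues, $a,b,c$, and $d$:
\begin{itemize}
    \item 5 members rank them $a\succ b\succ c\succ d$.
    \item 5 members rank them $d\succ b\succ c\succ a$.
    \item 2 members rank them $c\succ a\succ d\succ b$.
\end{itemize}
The members agree that any group with more than a quarter of the seats may strike off one venue, with more than half two venues, and with more than three quarters three. The first faction will then get rid of $d$, and the second of $a$. Venue $c$ looks safe, since nobody ranks it last and neither faction can reach it alone. Yet the two rivals together can strike off everything but $b$, which all ten of them prefer to $c$. To know whether a candidate is safe, it seems, we have to examine every alliance, however unlikely.

Voting by veto goes back to \citet{Mueller1978}. \citet{Moulin1981} gave coalitions the proportional powers used above, and showed that some candidate is always safe. The safe candidates form the proportional veto core.

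\citet{IK2021} proved that the core can be computed in polynomial time, namely $O(m\max(n^3,m^3))$ for $n$ voters and $m$ candidates. They rewrite the veto function by means of an arithmetical lemma of Moulin, and clone the voters and candidates so that blocking coalitions become large bicliques. K\H{o}nig's theorem turns the bicliques into matchings, the matchings are turned into flows, and the flows are found by the algorithm of \citet{MKM1978}.

The shortest proof we know of comes from the work of \citet{KK2023} and \citet{Peters2023}. They observed that membership in the core is Hall's condition in a weighted bipartite graph. By \citet[lemma~1]{GHS2020} this condition is equivalent to the existence of a fractional perfect matching, which a maximum flow algorithm can decide. This removes the arithmetic and the clones, but the central step is still left to flow theory. Recent variants of the core are computed in the same way \citep{Dong2026}.

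\subsection{Our contribution}

We give a self-contained proof of the theorem of \citeauthor{IK2021}, running time included (Theorem~\ref{thm:main}). The algorithm is a loop with a single comparison, and the proof uses no matchings, cuts, augmenting paths, or duality. We then show that the loop can be cut short when voters outnumber candidates (Proposition~\ref{prop:large}), and compare the proof with the earlier ones (Section~\ref{sec:comparison}).

The ingredients have a history. Lemma~\ref{lem:count} is the observation of \citet{KK2023} and \citet{Peters2023}. Casting tokens from the bottom of the ballot is the idea behind Moulin's voting by veto tokens. Our procedure can be read as an ascending auction in the tradition of \citet{Bertsekas1981} and \citet{DGS1986}, which \citet{BC1989} extended to transportation problems. Participants who go through their lists again at a higher priority appear in \citet{Kiraly2011}, and bidders who follow a fixed list of items and thresholds in \citet{ZH2023}. Finding an obstruction at an unoccupied level is the gap argument for the push--relabel method \citep{GT1988,DM1989}. What we add is a form of these ideas in which the algorithm, its correctness, and its running time can all be written out in under a page.

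\section{Preliminaries}

There is a set $\CV$ of $n\geq 1$ \emph{voters} and a set $\CC$ of $m\geq 1$ \emph{candidates}. The \emph{ballot} of voter $i$ is a linear order $\succ_i$ on $\CC$, and the $n$ ballots make up a \emph{profile}. A \emph{coalition} is a non-empty set of voters. In running times we charge unit cost for operations on integers of $O(\log nm)$ bits.

\begin{definition}[\citealp{Moulin1981}]\label{def:core}
A coalition $T$ \emph{blocks} candidate $c$ if there is a set $B\subseteq\CC$ such that:
\begin{align}
    &b\succ_i c\quad\text{for all $b\in B$ and $i\in T$},\label{eq:better}\\
    &m-|B|\leq\left\lceil m\frac{|T|}{n}\right\rceil-1.\label{eq:power}
\end{align}
The \emph{(proportional) veto core} is the set of candidates that no coalition blocks.
\end{definition}

With a candidate $c$ fixed, let $W_i$ consist of $c$ and the candidates that voter $i$ ranks below $c$, and write $W(T)=\bigcup_{i\in T}W_i$.

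\begin{lemma}[\citealp{KK2023,Peters2023}]\label{lem:count}
A coalition $T$ blocks $c$ if and only if $n|W(T)|<m|T|$.
\end{lemma}
\begin{proof}
The largest $B$ satisfying \eqref{eq:better} is $\CC\setminus W(T)$. For this $B$ the left side of \eqref{eq:power} is $|W(T)|$, and the right side is the largest integer strictly below $m|T|/n$.
\end{proof}

\section{Computing the core}\label{sec:computing}

Lemma~\ref{lem:count} suggests a way to certify that $c$ is not blocked: have each voter $i$ place $m$ tokens on $W_i$, with at most $n$ tokens on any candidate. A single greedy attempt may fail, because one voter can take up room that another needs. We therefore let a voter who runs out of room start again, and put her tokens on top of those already there.

\begin{definition}\label{def:test}
The \emph{lap test} for candidate $c$ is the following procedure. Every candidate has a \emph{pile} of tokens, initially empty. Tokens are added on top and never removed. The top $n$ tokens of a pile (all of them, if there are fewer) are \emph{live}. Every voter begins lap 1 standing at the last candidate on her ballot.

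While some voter has fewer than $m$ live tokens, pick any such voter. If she is in lap $\ell$ and stands at candidate $a$, she takes one step:
\begin{enumerate}
    \item If the pile of $a$ has fewer than $\ell n$ tokens, she adds a token of her own to it.
    \item Otherwise she leaves $a$. If $a\neq c$ she moves one place up her ballot, and if $a=c$ she begins lap $\ell+1$ at the last candidate on her ballot.
\end{enumerate}
The test stops and \emph{rejects} $c$ as soon as some voter begins lap $n+1$. It \emph{accepts} $c$ if there is no voter left to pick.
\end{definition}

\begin{theorem}\label{thm:main}
The veto core can be computed in polynomial time, namely $O(n^2m^2)$.
\end{theorem}
\begin{proof}
We shall show that the lap test takes $O(n^2m)$ time, and accepts $c$ exactly when $c$ is not blocked. The theorem follows by testing each candidate. Note that voter $i$ adds tokens only to $W_i$, and never has more than $m$ live tokens.

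All steps are taken in laps $1,\dots,n$, so each pile receives at most $n^2$ tokens and each voter leaves a candidate at most $nm$ times. That makes at most $2n^2m$ steps. A new token buries at most one live token, so a step takes constant time if we keep a count of each voter's live tokens and a list of the voters with fewer than $m$.

Suppose the test accepts. Then any coalition $T$ has $m|T|$ live tokens, all of them on $W(T)$, and at most $n$ to a pile. Hence $m|T|\leq n|W(T)|$, and by Lemma~\ref{lem:count} $c$ is not blocked.

Suppose the test rejects because voter $i$ begins lap $n+1$. There are only $n-1$ other voters, so at this moment there is a lap $k\in\{1,\dots,n\}$ that nobody is in. Let $T$ be the voters who are past lap $k$, and consider any $a\in W(T)$. Some member of $T$ left $a$ during lap $k$, so the pile of $a$ has at least $kn$ tokens. It therefore has $n$ live tokens, all above height $(k-1)n$. Only a voter who has reached lap $k$ can add a token that high, and since nobody is in lap $k$, every such voter is in $T$. Thus $T$ owns at least $n|W(T)|$ live tokens. But it owns fewer than $m|T|$, because $i\in T$ has fewer than $m$. By Lemma~\ref{lem:count}, $T$ blocks $c$.
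\end{proof}

Since $n^2m^2\leq m\max(n^3,m^3)$, this includes the bound of \citet{IK2021}. The proof also supplies a blocking coalition for each candidate outside the core.

\begin{example}
Take two voters and four candidates:
\begin{itemize}
    \item $w\succ_1 x\succ_1 y\succ_1 z$.
    \item $x\succ_2 w\succ_2 y\succ_2 z$.
\end{itemize}
Each voter needs four live tokens, and the top two tokens of a pile are live. Let voter 1 start, and let a voter keep the turn until she has her four.

In the test for $w$, voter 1 puts two tokens on $z$ and two on $y$. Voter 2 passes these piles and puts two tokens on $w$. She is still short, so she begins lap 2 and puts two tokens on $z$, burying those of voter 1. Voter 1 moves on and puts two tokens on $x$, and $w$ is accepted.

In the test for $y$, voter 1 starts as before. Voter 2 finds no room in lap 1, and in lap 2 buries all four tokens of voter 1. Voter 1 finds no room in either lap and begins lap 3, so $y$ is rejected. Nobody is in lap 1, and the voters past it, $T=\{1,2\}$, do block $y$: here $W(T)=\{y,z\}$ and $2\cdot 2<4\cdot 2$.
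\end{example}

\section{Properties of the lap test}

The proof of the theorem is complete, and does not depend on anything in this section.

\subsection{Large electorates}

When $n>m$ there is no need to wait for $n$ laps, as we can apply the pigeonhole principle to the piles instead of the voters.

\begin{proposition}\label{prop:large}
If a voter begins lap $m+1$ in the lap test for $c$, then $c$ is blocked. Hence the veto core can be computed in $O(nm^2\min(n,m))$ time.
\end{proposition}
\begin{proof}
Consider the moment when some voter $i$ begins lap $m+1$, and say that a pile of $h$ tokens has \emph{level} $\lfloor h/n\rfloor$. The pile of $c$ has level at least $m$ and there are only $m-1$ other piles, so some $k\in\{0,\dots,m-1\}$ is not the level of any pile. Let $T$ be the voters who have completed at least $k$ laps.

Every pile in $W(T)$ has level at least $k$, and hence at least $k+1$. It therefore has $n$ live tokens, all above height $kn$. These were added in lap $k+1$ or later, so they belong to members of $T$. As $i\in T$ has fewer than $m$ live tokens, $n|W(T)|<m|T|$, and $c$ is blocked.

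We may thus reject once a voter has completed $\min(n,m)$ laps. Counting as in Theorem~\ref{thm:main}, a test then takes at most $2nm\min(n,m)$ steps.
\end{proof}

We do not claim a speed record. Specialised algorithms for unbalanced bipartite networks \citep{AOST1994} also improve on the original bound, and almost-linear time flow algorithms \citep{Chen2022} are asymptotically faster than ours when $n$ and $m$ are comparable.

\subsection{Comparison}\label{sec:comparison}

Table~\ref{tab:comparison} lists what each proof takes from elsewhere.

\begin{table}[ht]
\centering
\small
\begin{tabular}{p{0.28\textwidth} p{0.42\textwidth} l}
\toprule
Proof & Results used without proof & Time\\
\midrule
\citet{IK2021} & Extended Euclidean algorithm, K\H{o}nig's theorem, integrality of flows, a cubic maximum flow algorithm & $O(m\max(n^3,m^3))$\\[2pt]
\citet{KK2023}, \citet{Peters2023} & Weighted Hall theorem, a maximum flow algorithm & $m$ maximum flows\\[2pt]
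Theorem~\ref{thm:main} & None & $O(n^2m^2)$\\
\bottomrule
\end{tabular}
\caption{Three proofs that the veto core can be computed in polynomial time.}\label{tab:comparison}
\end{table}

If the results in the middle column are granted, the second proof consists of little more than Lemma~\ref{lem:count}. Those results are where the difficulty lies, however, since testing a single candidate is already as hard as deciding whether a bipartite graph has a perfect matching.

\begin{proposition}
Given a bipartite graph with sides $X$ and $Y$ of equal size, we can construct a profile with $n=m=|X|+1$ and a candidate $c$ that is in the veto core if and only if the graph has a perfect matching.
\end{proposition}
\begin{proof}
The candidates are $Y$ and a new candidate $c$. Each $x\in X$ is a voter who ranks her neighbours below $c$ and the rest of $Y$ above $c$. One further voter ranks $c$ last. Adding this voter to a coalition $T$ does not change $W(T)$, so we need only consider coalitions made up of her and some $X'\subseteq X$. Writing $N(X')$ for the neighbours of $X'$, Lemma~\ref{lem:count} says that such a coalition blocks $c$ if and only if $|N(X')|+1<|X'|+1$. By the theorem of \citet{Hall1935}, the graph has a perfect matching if and only if no $X'\subseteq X$ has $|N(X')|<|X'|$.
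\end{proof}

Any complete proof must therefore contain an algorithm for this matching problem. The textbook way to complete the second proof is with augmenting paths. One defines the residual graph, searches it, checks that augmenting preserves feasibility, and reads a blocking coalition off a failed search. With up to $nm$ augmentations per candidate, at $O(nm)$ time each, this gives $O(n^2m^3)$, which misses the original bound by a factor of $n$ when $n=m$. The usual ways to recover that factor add further machinery, such as layered networks or distance labels. In the lap test, counting the tokens and the moves gives the running time, and the empty lap gives the coalition.

\begin{thebibliography}{}

\bibitem[Ahuja et~al., 1994]{AOST1994}
Ahuja, R.~K., Orlin, J.~B., Stein, C., and Tarjan, R.~E. (1994).
\newblock Improved algorithms for bipartite network flow.
\newblock {\em SIAM Journal on Computing}, 23(5):906--933.

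\bibitem[Bertsekas, 1981]{Bertsekas1981}
Bertsekas, D.~P. (1981).
\newblock A new algorithm for the assignment problem.
\newblock {\em Mathematical Programming}, 21:152--171.

\bibitem[Bertsekas and Casta{\~n}{\'o}n, 1989]{BC1989}
Bertsekas, D.~P. and Casta{\~n}{\'o}n, D.~A. (1989).
\newblock The auction algorithm for the transportation problem.
\newblock {\em Annals of Operations Research}, 20:67--96.

\bibitem[Chen et~al., 2022]{Chen2022}
Chen, L., Kyng, R., Liu, Y.~P., Peng, R., Probst~Gutenberg, M., and Sachdeva, S. (2022).
\newblock Maximum flow and minimum-cost flow in almost-linear time.
\newblock In {\em Proceedings of the 63rd IEEE Symposium on Foundations of Computer Science}.

\bibitem[Demange et~al., 1986]{DGS1986}
Demange, G., Gale, D., and Sotomayor, M. (1986).
\newblock Multi-item auctions.
\newblock {\em Journal of Political Economy}, 94(4):863--872.

\bibitem[Derigs and Meier, 1989]{DM1989}
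Derigs, U. and Meier, W. (1989).
\newblock Implementing {G}oldberg's max-flow-algorithm -- a computational investigation.
\newblock {\em Zeitschrift f{\"u}r Operations Research}, 33:383--403.

\bibitem[Dong et~al., 2026]{Dong2026}
Dong, C., Kraiczy, S., Vasishta, R., Brill, M., Holliday, W.~H., and Boehmer, N. (2026).
\newblock Where should society draw the line? {A} social choice approach to collective consent.
\newblock arXiv:2609.10759.

\bibitem[Gkatzelis et~al., 2020]{GHS2020}
Gkatzelis, V., Halpern, D., and Shah, N. (2020).
\newblock Resolving the optimal metric distortion conjecture.
\newblock In {\em Proceedings of the 61st IEEE Symposium on Foundations of Computer Science}. arXiv:2004.07447.

\bibitem[Goldberg and Tarjan, 1988]{GT1988}
Goldberg, A.~V. and Tarjan, R.~E. (1988).
\newblock A new approach to the maximum-flow problem.
\newblock {\em Journal of the ACM}, 35(4):921--940.

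\bibitem[Hall, 1935]{Hall1935}
Hall, P. (1935).
\newblock On representatives of subsets.
\newblock {\em Journal of the London Mathematical Society}, 10:26--30.

\bibitem[Ianovski and Kondratev, 2021]{IK2021}
Ianovski, E. and Kondratev, A.~Y. (2021).
\newblock Computing the proportional veto core.
\newblock In {\em Proceedings of the AAAI Conference on Artificial Intelligence}, volume~35, pages 5489--5496. Extended version: arXiv:2003.09153.

\bibitem[Kir{\'a}ly, 2011]{Kiraly2011}
Kir{\'a}ly, Z. (2011).
\newblock Better and simpler approximation algorithms for the stable marriage problem.
\newblock {\em Algorithmica}, 60(1):3--20.

\bibitem[Kizilkaya and Kempe, 2023]{KK2023}
Kizilkaya, F.~E. and Kempe, D. (2023).
\newblock Generalized veto core and a practical voting rule with optimal metric distortion.
\newblock In {\em Proceedings of the 24th ACM Conference on Economics and Computation}. arXiv:2305.19632.

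\bibitem[Malhotra et~al., 1978]{MKM1978}
Malhotra, V., Kumar, M., and Maheshwari, S. (1978).
\newblock An {$O(|V|^3)$} algorithm for finding maximum flows in networks.
\newblock {\em Information Processing Letters}, 7(6):277--278.

\bibitem[Moulin, 1981]{Moulin1981}
Moulin, H. (1981).
\newblock The proportional veto principle.
\newblock {\em The Review of Economic Studies}, 48(3):407--416.

\bibitem[Mueller, 1978]{Mueller1978}
Mueller, D.~C. (1978).
\newblock Voting by veto.
\newblock {\em Journal of Public Economics}, 10(1):57--75.

\bibitem[Peters, 2023]{Peters2023}
Peters, J. (2023).
\newblock A note on rules achieving optimal metric distortion.
\newblock arXiv:2305.08667.

\bibitem[Zheng and Henzinger, 2023]{ZH2023}
Zheng, D.~W. and Henzinger, M. (2023).
\newblock Multiplicative auction algorithm for approximate maximum weight bipartite matching.
\newblock In {\em Proceedings of the 24th International Conference on Integer Programming and Combinatorial Optimization}. arXiv:2301.09217.

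\end{thebibliography}
\end{document}
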